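\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\newcommand{\z}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\xr}{X(\rr)}
\newcommand{\sch}[2]{\langle #1\mid #2\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title[Real structures on elliptic surfaces]{Real regular jacobian elliptic surfaces\\ up to equivariant homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify real regular jacobian elliptic surfaces up to equivariant homeomorphism when the holomorphic Euler characteristic $k$ is odd: there are exactly $k(20k-9)$ classes. When $k$ is even, we give a complete set of invariants outside $k$ exceptional cases.
\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14P25, 14J27, 57K40
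\par\medskip\noindent
\textit{Keywords:} elliptic surface, real structure, trigonal curve, surgery
\end{quote}

\section{Introduction}

A real surface is a nonsingular complex algebraic surface $X$ with an antiholomorphic involution $\sigma$. There are two natural topological classifications of such objects. One concerns the real part $\xr=X^\sigma$. The finer one concerns the pair $(X,\sigma)$, up to homeomorphisms commuting with the involutions. The first invariant which separates them is the \emph{Klein type}: $X$ is of type I if $[\xr]$ is dual to $w_2(X)$, and of type II otherwise.

For K3 surfaces, the real part and the Klein type determine $(X,\sigma)$, even up to deformation \cite{Ni}. For rational and Enriques surfaces, see \cite{DIK00}. Here we consider \emph{real regular jacobian elliptic surfaces}, that is, relatively minimal real elliptic fibrations $X\to\pp^1$ with a real section and $k=\chi(\mathcal O_X)\ge1$.

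Bihan and Mangolte \cite{BM} classified their real parts. Either $\xr$ is a pair of tori ($k$ even) or of Klein bottles ($k$ odd), or it consists of $a$ spheres $O_1,\dots,O_a$ and a surface $\Sigma$ of Euler characteristic $-2b\le0$, which is orientable exactly when $k$ is even. In the latter case we say that $X$ has \emph{scheme} $\sch ab$. The schemes which occur are those obtained by decreasing $a$ and $b$ in the \emph{extremal} schemes
$$
\sch{k-1+4i}{5k-1-4i}\quad(0\le i\le k),\qquad
\sch{k+4i}{5k-4-4i}\quad(0\le i<k).
$$
Fibrewise deformation classes have since been described for $M$- and $(M-1)$-surfaces by Degtyarev, Itenberg and Kharlamov \cite{DIK08}, and for type I surfaces with only real singular fibres by Degtyarev, Itenberg and Zvonilov \cite{DIZ}.

Our aim is to pass from $\xr$ to $(X,\sigma)$. We first add the Klein type to the list.

\begin{theo}\label{theo:list}
Let $k\ge1$ and let $\sch ab$ be a scheme in the list above. It is realized by a surface of type I if and only if
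$$
a\equiv b\pmod4\quad\text{and}\quad |a+b-4k|\le2\min(a,b).
$$
It is realized by a surface of type II if and only if it is not extremal. A pair of tori or Klein bottles is of type I. Altogether, exactly $k(20k-9)$ pairs (real part, Klein type) occur.
\end{theo}

Two further invariants appear for even $k$. The first is the order $d(X)$ of $\pi_1(X\setminus\xr)$. The second is defined when $b=5k-1$. In that case, for each $j$ there is up to sign a unique class $R_j\in H_2(X/\sigma)$ with $R_j^2=0$ and $R_j\cdot O_j=\pm1$ which is orthogonal to the other spheres. We let $\nu(X)$ be the number of indices $j$ with $|R_j\cdot\Sigma|=3$.

\begin{theo}\label{theo:main}
Let $X$ and $X'$ be real regular jacobian elliptic surfaces with the same $k$, homeomorphic real parts and the same Klein type. Then they are equivariantly homeomorphic, except possibly when $k\ge4$ is even and one of the following holds.
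\begin{enumerate}
\item $b=9k/2$. They are then equivariantly homeomorphic if and only if $d(X)=d(X')$. Here $d\in\{1,3\}$ in type II and $d\in\{2,6\}$ in type I. Both $1$ and $3$ occur for $a=0$.
\item $b=5k-1$. They are then equivariantly homeomorphic if and only if $\nu(X)=\nu(X')$. The values which occur are the integers with
$$\max(0,a+1-k/2)\le\nu\le\min(a,k/2).$$
\item The type is I and $a=b+4k$. They then become equivariantly diffeomorphic after connected sums with conjugate pairs of copies of $S^2\times S^2$.
\end{enumerate}
In particular, for odd $k$ there are exactly $k(20k-9)$ equivariant homeomorphism classes, and they are listed in Theorem~\ref{theo:list}.
\end{theo}

Case (3) concerns $k$ schemes, and we do not know whether the connected sums are needed there. In case (1) we do not determine which values of $d$ occur for each $a$.

Section~\ref{sec:restrict} computes $\pi_1(X\setminus\xr)$ and proves the restrictions on type I. Section~\ref{sec:stable} applies Kreck's modified surgery \cite{Kr} to the exterior of $\xr$ in $X/\sigma$. Section~\ref{sec:cancel} removes the copies of $S^2\times S^2$ which this introduces. Section~\ref{sec:constr} contains the constructions and completes the proofs.

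This strategy comes from the study of knotted surfaces \cite{FKV,LW,Su,COP} and from the cancellation theory of Hambleton and Kreck \cite{HK93}. Their cancellation theorem requires a spare summand $S^2\times S^2$, which never exists for an $M$-surface. We replace it by a rational isotropic vector and local arguments in the style of Eichler and Bass. Case (2) rests on a lattice computation of Degtyarev \cite{De}.

\section{Restrictions on real jacobian elliptic surfaces}\label{sec:restrict}

The manifold $X$ is simply connected, with Euler characteristic $12k$ and signature $-8k$. If $F$ is a fibre and $E$ the section, then $E^2=-k$ and $w_2(X)=kF$.

\subsection{Nodal models}\label{ss:nodal}

Up to equivariant diffeomorphism, we may assume that $X$ is a Lefschetz fibration $y^2=x^3+p(u)x+q(u)$. Here $p$ and $q$ are smooth equivariant sections of $\mathcal O(4k)$ and $\mathcal O(6k)$, holomorphic near the $12k$ simple zeros of the discriminant. Indeed, near a singular fibre, polynomial perturbations of $(p,q)$ give a versal deformation of the rational double point of the Weierstrass model. The base of its simultaneous resolution is smooth, so a generic small real parameter gives nodal fibres only. It remains to cut off the perturbation. Conjugate fibres are treated in pairs.

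Until Section~\ref{sec:constr} we assume that $X$ has a scheme $\sch ab$. Equivalently, some smooth real fibre has connected real part. Consider a maximal real interval over which the cubic has three real roots $e_1<e_2<e_3$. It is a \emph{sphere interval} if $e_1,e_2$ collide at both ends, a \emph{handle interval} if $e_2,e_3$ do, and a \emph{zigzag} otherwise. There are $a$ sphere intervals and $b$ handle intervals.

The germ of the fibration along such an interval depends only on the two end fibres, see \cite{Sa}. We may thus take a zigzag to be $(p,q)=(-\epsilon,\pm u)$, and a sphere to come from the smoothing $x^2+y^2+u^2=\epsilon$ of a node. Changing the sign of $\epsilon$ near the interval replaces its two singular fibres by a conjugate pair. For a zigzag this does not change $(X,\sigma)$, so we may remove all zigzags. Doing the same for all sphere intervals gives a fibration $X_0$ with scheme $\sch0b$.

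Let $Y=X/\sigma$ and $Y_0=X_0/\sigma$; both are simply connected. Let $W$ be the exterior of $\xr$ in $Y$, and let $Y^\circ$ be the exterior of the spheres alone. Then $Y_0$ is the union of $Y^\circ$ and $a$ disc bundles over $\pp^2(\rr)$. The normal bundle of $\xr$ in $X$ is isomorphic to its tangent bundle. Hence the normal Euler numbers of $O_j$ and $\Sigma$ in $Y$ are $-4$ and $4b$, and the formulas for double coverings give
\begin{equation}\label{eq:num}
b_2^+(Y)=k-1,\quad b_2^-(Y)=5k-1+a-b,\quad \chi(W)=6k+b-a\ge k+1.
\end{equation}

For a smooth real fibre $F_u$, let $\ell_u$ and $m_u$ generate the invariant and anti-invariant parts of $H_1(F_u)$. The class $\ell_u$ is that of a real circle. The class $m_u$ is that of an invariant circle with two real points, and it vanishes at the ends of a handle interval. Move this circle in the imaginary direction of the base and divide by $\sigma$. We obtain a disc $D_u\subset Y$ which meets $\xr$ transversally in two points, and whose boundary is $m_u$ in a fibre over the upper half-plane. If $F_u(\rr)$ is connected, both points lie on $\Sigma$ and $m_u\cdot\ell_u=\pm2$. For even $k$ they therefore have the same sign.

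\subsection{The fundamental group}

Let $\Pi=\pi_1(W)$, and let $t$ and $\mu_j$ be meridians of $\Sigma$ and $O_j$. Note that $\mu_j^4=1$.

\begin{prop}\label{prop:pi}
The group $\Pi$ is cyclic of finite order $n=2d(X)$, generated by $t$. If $k$ is odd, then $n=2$. If $k$ is even, then $n\in\{4,12\}$ in type I and $n\in\{2,6\}$ in type II, and $3\mid n$ implies $b=9k/2$.
\end{prop}

\begin{proof}
Let $X_\pm$ be the parts of $X\setminus\xr$ over the two closed half-planes, and let $P=X_+\cap X_-$. In a real fibre, each component of the set of non-real points is adjacent to $E$, and in some fibre this set is connected. So $P$ is connected. The groups $\pi_1(X_\pm)$ are quotients of $H_1(F)$.

We claim that $\pi_1(P)\to\pi_1(X_+)$ is onto. Otherwise some nonzero class $\varphi\in H^1(X_+;\z/e)$ kills every $\ell_u$. Then $\varphi$ and $-\sigma^*\varphi$ agree on all smooth real fibres and define a nonzero monodromy invariant class in $H^1(F;\z/e)$. This class kills all vanishing cycles, which contradicts $\pi_1(X)=1$.

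By van Kampen's theorem, $\pi_1(X\setminus\xr)$ is a quotient of $\pi_1(X_-)$, hence abelian. It is generated by meridians, on which $\sigma$ acts trivially. So $\Pi$ is abelian, and $\Pi/\langle t\rangle$ is a $2$-group generated by the $\mu_j$. If this group were nontrivial, a surjection from it to $\z/2$ would pull back to a connected unramified double covering of $X$. Thus $\Pi=\langle t\rangle$. If $k$ is odd, $\Sigma$ is nonorientable and $t=t^{-1}$.

Let $k$ be even, and consider first $X_0$. Its $2b$ real singular fibres have the same vanishing cycle $m$. The monodromy $M$ around the upper half-plane preserves $\pm m$, so $M=\pm\tau_m^j$, where $\tau$ denotes a Dehn twist. The lower half-plane contributes $\sigma M^{-1}\sigma=M$, whence $j=-b$. Lift the twists to $\widetilde{SL}_2(\rr)$ with translation number zero. The preimage of $SL_2(\z)$ is the braid group $B_3$, in which a twist has degree $1$ and the generator $z$ of the centre has degree $6$. If $v_1,\dots,v_{6k-b}$ are the upper vanishing cycles, we obtain
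\begin{equation}\label{eq:mono}
\tau_{v_1}\cdots\tau_{v_{6k-b}}\,\tau_m^{\,b}=z^k.
\end{equation}

Suppose that $\pi_1(X_0\setminus X_0(\rr))$ maps onto $\z/e$ with $e>1$. The disc $D_u$ shows that $m=t^{\pm2}$ generates this group. So the kernel of $H_1(F)\to\z/e$ is a lattice of index $e$ in which the $v_i$ and $em$ are primitive. For this lattice $\tau_{v_i}$ has degree $e$ and $\tau_m^b$ has degree $b/e$. Hence \eqref{eq:mono} gives $e(6k-b)+b/e=6k$, that is,
$$b=6ke/(e+1).$$
Thus $e$ is unique, hence prime, and $e<5$ since $b<5k$. So $d(X_0)\le3$, and $d(X_0)=3$ forces $b=9k/2$.

The group corresponding to $\Pi$ for $X_0$ is $\Pi/\langle\mu_j^2\rangle$. Each $\mu_j$ is an odd power of $t$, so it generates the $2$-part of $\Pi$. It follows that $n\mid12$, and that $3\mid n$ forces $b=9k/2$. Finally, $4\mid n$ exactly when $X$ has a double covering branched along $\xr$, that is, in type I.
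\end{proof}

\subsection{Surfaces of type I}

Near a component of $\xr$, the involution is a rotation by the angle $\pi$. Its lift to a spin structure on $X\setminus\xr$ has order $4$ if the structure extends over this component, and order $2$ if it does not. This has two consequences.

If $k$ is odd and $X$ is of type II, then $X\setminus\xr$ is not spin. Indeed, a spin structure would be unique by Proposition~\ref{prop:pi}, hence invariant. It would extend over all components or over none, and both are excluded.

If $X$ is of type I, then $X\setminus\xr$ has a unique spin structure extending over no component, and this structure descends to $W$. Of the two spin structures of $W$, we choose the one which extends over $\Sigma$. Let $J$ be the set of spheres over which it does not extend.

The next count is a fibred version of Rokhlin's formula for complex orientations. The distinguished root in its proof also appears in \cite{DIZ}.

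\begin{prop}\label{prop:J}
In type I, we have $4|J|=4k+a-b$ and $|a+b-4k|\le2\min(a,b)$.
\end{prop}

\begin{proof}
Over the upper half-plane, the spin structure defines a monodromy invariant quadratic form $\omega\colon H_1(F;\z/2)\to\z/2$, equal to $1$ on the upper vanishing cycles. The fibre framing of $\partial D_u$ extends over $D_u$. Hence $\omega(m_u)=1$ if $F_u$ meets a sphere of $J$, and $\omega(m_u)=0$ otherwise. In particular $\omega$ vanishes on a nonzero class, so it takes the value $1$ exactly once.

Nonzero classes correspond to pairs of roots of the cubic. Let $\{r',r''\}$ be the pair on which $\omega=1$ and let $r$ be the third root. The class $m_u$ corresponds to the pair of non-real roots if there is one, and to $\{e_2,e_3\}$ otherwise. Therefore:
\begin{itemize}
\item[$(*)$] $r$ is a continuous simple root over the upper half-plane, and it is non-real on every smooth real fibre with only one real root.
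\end{itemize}
Moreover, a sphere belongs to $J$ exactly when $r=e_1$ over its interval.

Remove the zigzags and place $\infty$ at a fibre with one real root. The section $(r-r')(r-r'')$ of $\mathcal O(4k)$ does not vanish on the upper half-plane. So its argument varies by $-4k\pi$ along a path just above the real axis. Along this path, label the roots so that $r'$ is the one which collides with $r$. Each real singular fibre contributes $-\pi/2$ to $\arg(r-r')$, for a total of $-(a+b)\pi$.

Between the intervals, let $\varepsilon$ be the sign of $\operatorname{Im}r$. It changes across each interval, and a sphere belongs to $J$ exactly when $\varepsilon=-1$ on entering its interval. The argument of $r-r''$ stays between $0$ and $\varepsilon\pi$. It equals $\varepsilon\pi$ at an end of a sphere interval and $0$ at an end of a handle interval. With $\varepsilon$ taken on entering each interval, its total variation is thus
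$$
2\pi\sum_{\text{spheres}}\varepsilon=-2\pi\sum_{\text{handles}}\varepsilon .
$$
So $a+b-4k=2(a-2|J|)$, and this number has absolute value at most $2a$ and at most $2b$.
\end{proof}

\begin{lem}\label{lem:ext}
A surface with an extremal scheme is of type I.
\end{lem}

\begin{proof}
This is the usual argument for the Kharlamov--Marin congruence, see \cite{Ni,DIK00}. The invariant lattice of $\sigma_*$ lies in the even unimodular lattice $\langle F,E\rangle^\perp$. It has signature $b-a-4k$ and discriminant group $(\z/2)^{6k-2-a-b}$. For an extremal scheme, either this group is trivial, or it has rank $2$ and the signature is $4$ modulo $8$. In both cases the discriminant form takes integer values, so $x\cdot\sigma_*x$ is even on $\langle F,E\rangle^\perp$. Since $\sigma_*=-1$ on $\langle F,E\rangle$, we get $x\cdot[\xr]\equiv x\cdot\sigma_*x\equiv x^2$ modulo $2$ for all $x$.
\end{proof}

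\section{Quotient manifolds and stable classification}\label{sec:stable}

In Sections~\ref{sec:stable} and~\ref{sec:cancel} we assume $k\ge3$. The surfaces $X$ and $X'$ have the same $k$, $a$, $b$, $n$ and Klein type, and also the same $\nu$ when it is defined. Put $W_r=W\#r(S^2\times S^2)$.

\begin{prop}\label{prop:stable}
Fix a bijection between the spheres of $X$ and $X'$, sending $J$ to $J'$ in type I. It is induced by an orientation preserving isomorphism between tubular neighbourhoods of the real parts in $Y$ and $Y'$ which, for large $r$, extends to a diffeomorphism $\Phi\colon W_r\to W'_r$.
\end{prop}

Such a bijection exists by Proposition~\ref{prop:J}.

\begin{proof}
A normal $1$-smoothing of $W$ consists of the orientation, the class $\varphi\in H^1(W;\z/n)$ with $\varphi(t)=1$, and the following datum:
\begin{itemize}
\item nothing, in type II with $k$ odd;
\item the spin structure of $X$ and a lift of $\sigma$ to it, in type II with $k$ even;
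\item the chosen spin structure of $W$, in type I.
\end{itemize}
By \cite[Theorem 2]{Kr}, a boundary diffeomorphism respecting these structures extends stably if $W\cup-W'$ bounds with its structure. For finite cyclic groups, these bordism groups are detected by the signature \cite{HK88}, \cite[Section 4]{Te}. The signatures of $W$ and $W'$ agree by \eqref{eq:num}. So we only have to match the structures on the boundaries.

Every diffeomorphism $\xr\to X'(\rr)$ lifts to an isomorphism $h$ of the normal bundles in $X$ and $X'$ preserving the ambient orientations. It descends to $Y$ and matches $\varphi$ modulo $2$. This settles the first case.

In the second case, the lift of $\sigma$ orients $\xr$, and near each component it is determined by this orientation. Choose $h$ preserving these orientations. Rotating the normal bundle along a map $\Sigma\to S^1$ of class $\gamma\in H^1(\Sigma;\z)$ changes the spin structure by $\gamma$ modulo $2$. So we can match the spin structures, and then the lifts agree.

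In type I, the spin structure on the normal circle bundle of $\Sigma$ in $X$ is equivalent to the Guillou--Marin form on $H_1(\Sigma;\z/2)$. Its Brown invariant is determined by the signature of $X$ and the normal Euler number of $\xr$, see \cite[Section 6]{KT}. Forms with the same Brown invariant are related by a diffeomorphism \cite{Pi}, which may be taken orientation preserving if $\Sigma$ is oriented. Choose $h$ accordingly. The spin structures of $\partial W$ and $\partial W'$ then agree over $\Sigma$, since their pull-backs agree and both extend over $\Sigma$. They agree over the spheres because $J$ is sent to $J'$. If $k$ is even, we orient the spheres so that $\varphi(\mu_j)=n/4$, and we let $h$ preserve these orientations.

For even $k$ it remains to match $\varphi$ over $\Sigma$. The discrepancy lies in $2H^1(\Sigma;\z/n)$, and a rotation of class $\gamma$ changes it by $2\gamma$. In type I this does not affect the Guillou--Marin form. In type II we have $n\mid6$, so we may take $\gamma$ even.
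\end{proof}

Let $L$ be the lattice of classes of even square in $H_2(W)$, modulo its radical, and let $U$ be the hyperbolic plane. Then $\Phi$ induces an isometry $L\oplus U^r\to L'\oplus U^r$, which we want to be the identity on $U^r$.

All classes of $H_2(W)$ are spherical, since $H_2(\Pi)=0$. For even $k$ they therefore have even square, and their image in $H_2(Y^\circ)$ is $\Sigma^\perp$. For odd $k$ their image is all of $H_2(Y^\circ)$, since $[\xr]=0$ in $H_2(Y;\z/2)$. We first describe the definite case.

\begin{lem}\label{lem:def}
Let $b=5k-1$, and orient the spheres arbitrarily. Then $H_2(Y^\circ)$ has an orthogonal basis $u_1,\dots,u_a,v_1,\dots,v_{k-1-a}$ with $u_j^2=4$ and $v_i^2=1$, and $H_2(Y)$ is obtained by adjoining the classes $R_j=(u_j+O_j)/4$. If $k$ is even, then $k/2$ of the $k-1$ numbers $|\Sigma\cdot R_j|$, $\frac12|\Sigma\cdot v_i|$ equal $3$, and the others equal $1$.
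\end{lem}

The uniqueness of $R_j$ stated in the introduction follows, because $u_j$ is the only vector of square $4$ in $u_j+4H_2(Y^\circ)$.

\begin{proof}
The manifold $Y^\circ$ is positive definite by \eqref{eq:num} and simply connected by Proposition~\ref{prop:pi}. Close it up with $a$ positive definite $A_3$-plumbings. By Donaldson's theorem \cite{Do}, the resulting lattice is diagonal. The sublattice $A_3^{\oplus a}$ is primitive because $H_1(Y^\circ)=0$. Up to signs, each $A_3$ therefore consists of the vectors with sum zero in four coordinates, and different copies use disjoint coordinates. Taking the orthogonal complement gives the basis. The class $u_j/4$ generates the summand of the discriminant group which comes from the $j$th boundary component. This gives $R_j$, after a choice of sign for $u_j$.

Let $k=2s$. The classes $u_j/2$ and $v_i$ form an orthonormal basis of $H_2(Y_0)$. The numbers in question are the absolute values of the coordinates of $C=[\Sigma]/2\in H_2(Y_0)$. They are odd, because $C^\perp$ is even and $C^2=10s-1$ is odd.

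Relation \eqref{eq:mono} defines a representation in $PSL_2(\z)$ of the group of a sphere with $k+2$ punctures. Its peripheral elements are parabolic, and its relative Euler number has absolute value $k$. This is equality in the Milnor--Wood inequality, so the representation is the holonomy of a complete hyperbolic structure \cite[Theorems 3 and 12]{BIW}. Hence the part of $X_0$ over the open upper half-plane is diffeomorphic to the complement of the fibre $I_{10s-1}$ in an elliptic modular surface with singular fibres $I_{10s-1}+(2s+1)I_1$.

By \cite[Section 1.2]{De}, the transcendental lattice of such a surface is the orthogonal complement of $(3,\dots,3,1,\dots,1)\in\z^{2s-1}$, where $3$ appears $s$ times. So $C^\perp$ contains the root system $A_{s-1}\oplus A_{s-2}$. The roots of $C^\perp$ come from pairs of coordinates of equal absolute value. Hence these absolute values are $\alpha$, taken $s$ times, and $\beta$, taken $s-1$ times, with $s\alpha^2+(s-1)\beta^2=10s-1$. For $s\ge2$ the only solution in positive odd integers is $(\alpha,\beta)=(3,1)$.
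\end{proof}

Put $\Lambda=\z[\Pi]$ with $\bar t=t^{-1}$, and let $\lambda$ be the hermitian intersection form on $\pi_2$, linear in the first variable. Let $e,f$ be the standard basis of one summand $S^2\times S^2$ of $W_r$. Write $(\alpha,\beta,x)$ for $\alpha e+\beta f+x$, where $x\in\pi_2(W_{r-1})$. Take $y\in\pi_2(W_{r-1})$ with $w_2(y)=0$, and $c\in\Lambda$ with $\lambda(y,y)=c+\bar c$. Cappell and Shaneson \cite[Theorem 1.5]{CS} proved that the \emph{transvections}
\begin{equation}\label{eq:T}
\begin{aligned}
T_e(y,c)&\colon(\alpha,\beta,x)\mapsto(\alpha-\lambda(x,y)-\beta c,\ \beta,\ x+\beta y),\\
T_f(y,c)&\colon(\alpha,\beta,x)\mapsto(\alpha,\ \beta-\lambda(x,y)-\alpha c,\ x+\alpha y)
\end{aligned}
\end{equation}
are induced by diffeomorphisms of $W_r$ fixing the boundary; see also \cite{HK93}.

\begin{prop}\label{prop:lattice}
We can choose $\Phi$ so that the induced map $L\oplus U^r\to L'\oplus U^r$ is the identity on $U^r$.
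\end{prop}

\begin{proof}
Take $r\ge3$. By \cite[Proposition 3.4]{GHS}, which rests on a theorem of Kneser, an isometry of $L'\oplus U^r$ acting trivially on the discriminant group is a product of transvections and an isometry of one copy of $U$. These transvections lift to maps \eqref{eq:T}, and isometries of $U$ are induced by diffeomorphisms of $S^2\times S^2$. So it suffices to find an isometry $\psi\colon L\to L'$ which induces the same map as $\Phi$ on discriminant groups.

\smallskip
\emph{The case $b<5k-1$.} We use the following theorem of Miranda and Morrison \cite{MM}, see also \cite[Section 3]{AD}. Let $L$ be even and indefinite, of rank at least $3$. For each prime $p$, take the pairs (determinant, spinor norm) of the isometries of $L\otimes\z_p$ acting trivially on the discriminant group. They form a subgroup of $\Gamma_p=\{\pm1\}\times\z_p^\times/(\z_p^\times)^2$. Suppose that the product of these subgroups and the diagonal elements $(\pm1,\pm1)$ generate $\prod\Gamma_p$. Then every isometry from the discriminant form of $L$ to that of an even lattice with the same inertia indices lifts to the lattices.

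Let $L_0$ be the analogue of $L$ for $X_0$. Since $2H_2(Y_0)\subset H_2(Y^\circ)\subset H_2(Y_0)$, we have $2L_0\subset L\subset L_0$. By \eqref{eq:num}, $L_0$ is indefinite of rank at least $3$. For odd $k$ it is the even sublattice of a unimodular lattice. For even $k$ its discriminant group is cyclic. In both cases $L_0\otimes\z_p$ has a unimodular summand $V$ of rank $2$.

For odd $p$, reflections in vectors of $V$ give all of $\Gamma_p$. For $p=2$, choose $x,y\in V$ with $x^2/2$ and $x\cdot y$ odd. The product $g$ of the reflections in $x$ and $x+4y$ has spinor norm $5$. It satisfies $(g-1)L_0^*\subset4V$, hence $(g-1)L^*\subset2V\subset L\otimes\z_2$. Since $(1,5)$ and $(\pm1,\pm1)$ generate $\Gamma_2$, the theorem applies.

\smallskip
\emph{The case $b=5k-1$ with $k$ odd.} Orient the spheres compatibly with $\Phi$. Lemma~\ref{lem:def} gives an isometry $\psi\colon H_2(Y)\to H_2(Y')$ matching their classes. The isometry $g=(\psi\oplus1)^{-1}\Phi_*$ of $H_2(Y)\oplus U^r$ fixes the $O_j$. For every $x$, the vector $gx-x$ is orthogonal to the $O_j$ and has even square, so it lies in $L\oplus U^r$. The dual of $L\oplus U^r$ is generated by the projections of these $x$ and by $w=\frac12\sum v_i$. As $2w$ is characteristic, $gw-w$ is integral. If its square is odd, we compose $\psi$ with the reflection in $v_1$. Then $g$ acts trivially on the discriminant group.

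\smallskip
\emph{The case $b=5k-1$ with $k$ even.} In type I, Proposition~\ref{prop:J} and $a\le k-1$ give $J=\emptyset$. Since $\nu(X)=\nu(X')$, in either type we may choose the bijection of spheres so that $|\Sigma\cdot R_j|=|\Sigma'\cdot R'_j|$. Orient all components compatibly with $\Phi$. Consider the classes $x\in H_2(Y)\oplus U^r$ which have the same intersections with the spheres as $R_j$. By Lemma~\ref{lem:def}, they all satisfy $x\cdot\Sigma+2x^2\equiv\Sigma\cdot R_j$ modulo $4$. Applying $\Phi$, we find that the odd numbers $\Sigma\cdot R_j$ and $\Sigma'\cdot R'_j$ are congruent modulo $4$, hence equal. Lemma~\ref{lem:def} now gives $\psi\colon H_2(Y)\to H_2(Y')$ matching the classes of all components. Then $(\psi\oplus1)^{-1}\Phi_*$ fixes these classes, so it acts trivially on the discriminant group of their orthogonal complement $L\oplus U^r$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

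In this section we exclude case (3) of Theorem~\ref{theo:main}. Let $I=(1-t)\Lambda$. Fix $r\ge0$, let $N\subset\pi_2(W_r)$ be the kernel of $w_2$, and let $K$ be the kernel of $N\to L\oplus U^r$. Thus $IN\subset K$ and $\lambda(K,N)\subset I$.

A \emph{block} at a prime $p$ is a minimal direct factor $A$ of $\Lambda_p=\Lambda\otimes\z_p$ stable under the involution. It is a local ring or a product of two conjugate local rings. Since $n\mid12$, the second case requires $p$ odd. Exactly one block at $p$ has $IA\ne A$, and for it $IA=0$ unless $p\mid n$. A \emph{hyperbolic pair} is a pair of isotropic vectors with product $1$.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item There are isotropic vectors $w,w'\in K$ with $\lambda(w,w')=\kappa(1-t)$ for some integer $\kappa\neq0$. For odd $k$ we can take $\kappa=2$.
\item If $IA=A$, then $K\otimes A$ contains a hyperbolic pair. If also $p\nmid2n\kappa$, then either the orthogonal complement of $w,w'$ in $K\otimes A$ contains a hyperbolic pair, or $A=\z_p$ and this complement represents every unit.
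\item For even $k$, there are $y,y'\in K$ with $\lambda(y,y')\equiv1-t$ modulo $I^2$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $r=0$.

(1) Let $k$ be odd. The classes $F$ and $2E+kF$ are anti-invariant and isotropic, with product $2$. They are orthogonal to the spheres, and to $\Sigma$ modulo $2$. So they lift to $H_2(X\setminus\xr)=\pi_2(W)$, and the lifts are as required.

Let $k$ be even. Let $\chi\ne1$ be a character of $\Pi$, with $\chi(t)=e^{2\pi i\theta}$ and $\chi(\mu_j)=e^{\pm2\pi i\theta'}$, where $0<\theta<1$ and $\theta'\in\{0,\frac14,\frac12\}$. If $\theta'\ne0$, the form on the $\chi$-eigenspace has rank $6k+b-a$. By the $G$-signature theorem (see \cite{Gi}), its signature is
$$(b-a-4k)-8\theta(1-\theta)b+8\theta'(1-\theta')a.$$
Its inertia indices are thus
$$
k+(1-2\theta)^2b-(1-2\theta')^2a\quad\text{and}\quad 5k+4\theta(1-\theta)b-4\theta'(1-\theta')a.
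$$
If $\theta'=0$, the same computation on $Y\setminus\Sigma$, followed by the removal of the spheres, gives these expressions without the terms in $a$.

The second index is positive because $a<5k$. The first is clearly positive unless $\theta'=\frac14$. In that case, if $n=12$, it is positive because $b=9k/2$ gives $a<3k/2$. If $n=4$, it equals $(4k+b-a)/4$, which vanishes only in the excluded case. All these forms are therefore indefinite, of rank at least $5$. By the Hasse--Minkowski theorem they are isotropic over the corresponding factors of $\mathbb Q[\Pi]$. Clearing denominators gives $w$ and $w'$.

(2) Let $\mathbb F$ be a residue field of $A$. As $t\ne1$ in $\mathbb F$, both $\Pi$ and the circle bundle over $\Sigma$ are acyclic with coefficients in $\mathbb F$. So $K\otimes A$ maps onto $H_2(W;\mathbb F)$, which has dimension at least $6k+b-a$. The radical of the intersection pairing comes from the $a$ lens spaces in $\partial W$. It vanishes for odd $p$. For $p=2$ it has dimension at most $a$, and then $3\mid n$, so $a<3k/2$.

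In all cases $\lambda$ has rank at least $4$ over $\mathbb F$. Rank $3$ suffices for a hyperbolic pair over a finite field, and such a pair lifts by Hensel's lemma. If $p\nmid2n\kappa$, the complement of $w,w'$ has rank at least $2$ over $\mathbb F$. This gives a hyperbolic pair if the involution of $A$ is nontrivial. Otherwise $A=\z_p$, and a unimodular binary form represents all units.

(3) We use a construction familiar from \cite{LW}. Take two simple closed curves on $\Sigma$ meeting transversally once. Since $t$ generates $\Pi$, they bound immersed discs with interiors in $Y\setminus\xr$. Lift these to discs $D,D'$ in the $n$-fold covering of $Y^\circ$ branched along $\Sigma$. The cycles $(1-t)D$ and $(1-t)D'$ project to zero. They are thus orthogonal to the branch surface and come from classes $y,y'\in K$. Interior intersections contribute multiples of $(1-t)(1-\bar t)$ to $\lambda(y,y')$. At the common point of the curves, each cycle is the product of a line in $\Sigma$ and the boundary of a sector of angle $2\pi/n$ in the normal plane. Exactly two consecutive translates of one sector boundary cross the other, with opposite signs. This point therefore contributes $\pm t^j(1-t)$.
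\end{proof}

\begin{lem}\label{lem:trans}
Let $v=(\alpha,\beta,x)$ with $\alpha\in1+I$, $\beta\in I$ and $x\in K$. For odd $k$, assume $\alpha\in1+2I$. Suppose that $\lambda(v,v)=0$ and that $\lambda(v,v')=1$ for some $v'\in\Lambda e\oplus\Lambda f\oplus N$. Then a product of transvections \eqref{eq:T} with $y\in K$ takes $v$ to $e$.
\end{lem}

\begin{proof}
If $\alpha$ is a unit, a transvection $T_f(-x/\alpha,c)$ takes $v$ to $(\alpha,0,0)$. So it is enough to reach $\alpha=1$. We first do this over each block $A$.

\smallskip
\emph{Blocks with $IA=A$.} The elements $\alpha$, $\beta$ and $\lambda(x,K\otimes A)$ generate the semilocal ring $A$. So after a transvection $T_f$ we have $\alpha A+\beta A=A$. If $A$ is local, $\alpha$ or $\beta$ is now a unit. Otherwise $p$ is odd, and some $T_e(0,c)$ makes $\alpha$ a unit. Let $h,h'$ be a hyperbolic pair. A transvection $T_f(sh,0)$ or $T_e(sh,0)$ makes $\lambda(x,h')=1$. A transvection $T_e(s'h',0)$ then makes $\alpha=1$.

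\smallskip
\emph{The block with $IA\ne A$.} We may assume $p\mid n$. Here $\alpha$ is a unit, so we may assume $v=(\alpha,0,0)$. Applying $T_f(y,c)$ and then $T_e(sy',s\bar sc')$ replaces $\alpha$ by
$$\alpha\bigl(1-\bar s\lambda(y,y')+s\bar scc'\bigr).$$
For even $k$, take $y,y'$ from Lemma~\ref{lem:K}(3). Then $\lambda(y,y')$ generates $IA$ and $cc'\in I^2$, so successive approximation gives $s\in A$ for which this expression is $1$. For odd $k$, take $w,w'$ and $c=c'=0$, and use $\alpha\in1+2I$.

\smallskip
We now pass to $\Lambda$. Parameters $(y,c)$ prescribed at finitely many primes can be approximated by global ones. The same therefore holds for products of transvections. Let $S$ be the set of primes dividing $2n\kappa$, and put $\xi=\lambda(x,w)\in I$.

At each $p\in S$, make $\alpha=1$, and then use $T_f(sw',0)$ to make $\xi$ nonzero at every nontrivial character. By approximation we obtain globally:
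\begin{itemize}
\item[$(**)$] $\Lambda/\alpha\Lambda$ and $I/\xi\Lambda$ are finite, and $\alpha-1\in\xi\Lambda_p$ for all $p\in S$.
\end{itemize}
This is an open condition at the primes of $S$. In the next two steps we preserve it by taking all parameters close to $0$ at these primes.

There are finitely many $p\notin S$ at which $\alpha$ is not a unit. One transvection $T_f$, which does not change $\alpha$, therefore gives $\alpha\Lambda_p+\beta\Lambda_p=\Lambda_p$ for all $p\notin S$.

Next we use only vectors $y$ orthogonal to $w$ and $w'$, so that $\xi$ stays fixed. Consider the finitely many blocks $A$ at primes outside $S$ with $\xi A\ne IA$. They satisfy $IA=A$. If Lemma~\ref{lem:K}(2) gives a hyperbolic pair orthogonal to $w,w'$, the local argument above makes $\alpha=1$. Otherwise $A=\z_p$, and $2\alpha\beta+\lambda(x_0,x_0)\equiv0$ modulo $\xi$, where $x_0$ is the component of $x$ orthogonal to $w,w'$. If $\beta$ is not a unit, then $\alpha$ is, and $T_f$ can move $x_0$ to a vector of unit square; this makes $\beta$ a unit. Then $T_e$ can move $x_0$ to a vector of square $-2\beta$, which gives $\alpha\equiv1$ modulo $\xi$.

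After approximation, $\alpha-1\in\xi\Lambda_p$ for every $p$. Hence $\alpha-1=\bar s\xi$ for some $s\in\Lambda$, and $T_e(sw,0)$ makes $\alpha=1$.
\end{proof}

\begin{prop}\label{prop:homeo}
The surfaces $X$ and $X'$ are equivariantly homeomorphic.
\end{prop}

\begin{proof}
Take $\Phi$ from Proposition~\ref{prop:lattice}, and let $e_i,f_i$ and $e'_i,f'_i$ be the standard bases. We apply Lemma~\ref{lem:trans} to $W'_{r-1}$ and $v=\Phi_*e_r$. For odd $k$, one of $\alpha$ and $t\alpha$ lies in $1+2I$, and we replace $e_r,f_r$ by $te_r,tf_r$ if necessary. After composing $\Phi$ with diffeomorphisms, we get $\Phi_*e_r=e'_r$. One more transvection $T_e$ with $y\in K$ gives $\Phi_*f_r=f'_r$. These transvections act trivially on $L'\oplus U^r$. We can therefore continue in the orthogonal complement until $\Phi_*e_i=e'_i$ and $\Phi_*f_i=f'_i$ for all $i$.

Attach $r$ trivial $2$-handles to $W\times[0,1]$, with belt spheres $e_i$, and then attach $3$-handles along the spheres $\Phi^{-1}(f'_i)$. The intersection matrix over $\Lambda$ is the identity, so this is an $s$-cobordism from $W$ to $W'$ relative to the boundary. As $\Pi$ is finite, it is topologically a product \cite[Theorem 7.1A]{FQ}. We obtain a homeomorphism $(Y,\xr)\to(Y',X'(\rr))$, which lifts to the double branched coverings.
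\end{proof}

\section{Constructions}\label{sec:constr}

We use the fact that $X$ is of type I exactly when its trigonal curve $x^3+px+q=0$ is dividing \cite[Proposition 2.5.2]{DIZ}.

\subsection{Patchworking surfaces of type I}

\begin{prop}\label{prop:typeI}
Every scheme satisfying the type I conditions of Theorem~\ref{theo:list} is realized by a surface of type I.
\end{prop}

\begin{proof}
The charts used in \cite[Section 4.2]{BM} on the triangle with vertices $(1,0)$, $(5,0)$, $(0,3)$ give curves with $k=1$ and schemes $\sch40$, $\sch11$, $\sch04$. The corresponding surfaces have cuspidal fibres at $0$ and $\infty$. Perturb each of these into a zigzag, and call the resulting generic curves \emph{pieces}. By Lemma~\ref{lem:ext}, each piece has a root $r$ satisfying $(*)$.

Take a sequence of $k$ pieces. On each one, choose the base coordinate so that $0$ lies in or next to one zigzag, and $\infty$ in or next to the other. We can arrange that the fibre at $\infty$ of each piece is smooth and equal to the fibre at $0$ of the next. Indeed, up to positive scaling, a zigzag contains all smooth cubics with three real roots, and all nearly nodal cubics with one real root occur next to it. Viro's theorem \cite{Vi}, for the subdivision by the segments from $(0,3)$ to the points $(6i,0)$, glues the pieces into a trigonal curve with invariant $k$. Its upper half-plane is the union of those of the pieces. We use two kinds of joints, and at each joint we are free to replace $u$ by $-u$ in the next piece.
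\begin{itemize}
\item If the common fibre has one real root, this replacement conjugates the value of $r$. So we can make the roots $r$ agree. No oval is created.
\item If it lies inside the zigzags, then $r$ is one of the colliding roots at both ends, so $r=e_2$ on both pieces. We choose the sign of $u$ so that the four half-zigzags form one sphere interval and one handle interval.
\end{itemize}
The glued curve has a root $r$ satisfying $(*)$. Take the graph of $r$ over the upper half-plane and the conjugates of the other two roots over the lower one. Together they form a half of the curve bounded by its real part. So the curve is dividing.

By symmetry we may assume $a-b=4h$ with $h\ge0$. The conditions of Theorem~\ref{theo:list} become $h\le k$ and $b\ge k-h$. Membership in the list of \cite{BM} becomes
\begin{equation}\label{eq:range}
b\le(k-h)+2\lfloor(k-h)/2\rfloor+k-1.
\end{equation}
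Use $h+i$ pieces $\sch40$, $i$ pieces $\sch04$ and $k-h-2i$ pieces $\sch11$, with $j$ joints of the second kind. This gives $a-b=4h$ and $b=k-h+2i+j$. As $0\le i\le\lfloor(k-h)/2\rfloor$ and $0\le j\le k-1$, every required value occurs.
\end{proof}

\subsection{Collapsing ovals}\label{ss:collapse}

By \cite[Section 4.1]{BM}, any chosen oval of a generic trigonal curve can be collapsed through an isolated node. The resulting curve is not dividing, since its vanishing circle is invariant and has no real point. Hence every non-extremal scheme is realized in type II.

Now let $k\ge4$ be even. By Lemma~\ref{lem:def}, a surface with scheme $\sch{k-1}{5k-1}$ has $k/2$ spheres with $|\Sigma\cdot R_j|=3$ and $k/2-1$ spheres with $|\Sigma\cdot R_j|=1$. Collapsing some spheres does not change these numbers for the others. This realizes all the values of $\nu$ in Theorem~\ref{theo:main}(2), and the same lemma shows that there are no others.

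A K3 surface with scheme $\sch09$ has invariant lattice $\langle2\rangle$ and $[\xr]^2=18$. So it has a cyclic triple covering branched along $\xr$. Pull the surface back by a generic real rational function of degree $k/2$ which preserves the upper half-plane. We obtain the scheme $\sch0{9k/2}$, which is of type II by Proposition~\ref{prop:J}. The triple covering pulls back too, so $d=3$. The same scheme is obtained by collapsing an oval of $\sch0{9k/2+1}$. The generator $m=t^{\pm2}$ of $\pi_1(X\setminus\xr)$ is then an upper vanishing cycle, so $d=1$.

\subsection{Proofs of Theorems~\ref{theo:list} and~\ref{theo:main}}

The restrictions in Theorem~\ref{theo:list} are Proposition~\ref{prop:J} and Lemma~\ref{lem:ext}. Existence was proved in the last two subsections. For a pair of tori or Klein bottles, all roots are real over $\pp^1(\rr)$, so the trigonal curve is dividing. The list of \cite{BM} contains $17k^2-7k$ schemes, of which $2k+1$ are extremal. By \eqref{eq:range}, the number of schemes of type I is
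$$\sum_{|h|\le k}\bigl(k+2\lfloor(k-|h|)/2\rfloor\bigr)=3k^2.$$
The total is $(17k^2-7k)-(2k+1)+3k^2+1=k(20k-9)$.

For $k=1$, Theorem~\ref{theo:main} follows by contracting $E$, since a real del Pezzo surface of degree $1$ is determined up to deformation by its real part \cite[Section 17.3]{DIK00}. For $k=2$ it follows from \cite{Ni}. Let $k\ge3$, and suppose that the surfaces have a scheme. The numbers $d$ and $\nu$ are invariant under equivariant homeomorphisms. The theorem then follows from Propositions~\ref{prop:pi} and~\ref{prop:homeo} and Subsection~\ref{ss:collapse}, except in case (3). In that case $b<k$, so $n=4$ and Proposition~\ref{prop:stable} applies.

It remains to treat a pair of tori or Klein bottles. The nodal model then has no real singular fibre. Over the upper half-plane it is a Lefschetz fibration with $6k$ nodal fibres and boundary monodromy $\pm1$. By the theorem of Moishezon and Livn\'e \cite{Mo}, any two such monodromy factorizations are Hurwitz equivalent. So the upper halves of $X$ and $X'$ are isomorphic by a map which preserves the sections and is linear and equivariant on one real fibre. The identity component of the diffeomorphism group of a pointed torus is contractible. After an isotopy, the map is therefore linear, hence equivariant, on all real fibres. It extends to $X$ by conjugation. \qed

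\end{document}
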